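# A short proof of the best-of-both-worlds theorem for budget and ROI constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Celli and Kroer showed that a primal-dual algorithm with a weakly adaptive primal learner handles a hard budget and a return-on-investment (ROI) constraint, under stochastic or adversarial inputs, without knowing the Slater parameter. We give a short proof for the same algorithm and step sizes. One inequality is applied to two time intervals, and the only external result used is the Azuma–Hoeffding inequality. The proof also strengthens the adversarial guarantee and resolves a mismatch of exponents in the original statement.

## 1. The theorem

**Model.** There are $T\ge3$ rounds and a budget $\rho T$, where $0<\rho\le1$. (A larger budget never binds.) In round $t$ the player chooses $x_t\in\mathcal X$ and then observes only the reward $f_t(x_t)$ and the cost $c_t(x_t)$. The functions $f_t,c_t:\mathcal X\to[0,1]$ are measurable, and a void action has zero reward and cost. Put
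$$g_t=c_t-\rho,\qquad h_t=c_t-f_t .$$
A policy $\pi$ is a distribution on $\mathcal X$, and functions extend to policies by expectation. A hat denotes the value at the played action, as in $\hat f_t=f_t(x_t)$.

- In the *stochastic* setting the pairs $(f_t,c_t)$ are i.i.d. Let $\mathrm{OPT}$ be the supremum of $\mathbb Ef_t(\pi)$ subject to $\mathbb Eg_t(\pi)\le0$ and $\mathbb Eh_t(\pi)\le0$. Let $\alpha=\sup_\pi\min\{-\mathbb Eg_t(\pi),-\mathbb Eh_t(\pi)\}$.
- In the *adversarial* setting the sequence is arbitrary but fixed in advance. Let $\alpha=\sup_\pi\min_t\min\{-g_t(\pi),-h_t(\pi)\}$.

We assume $\alpha>0$. The player knows neither $\alpha$ nor the setting. Since $g_t\ge-\rho$, we have $\alpha\le\rho$.

**The algorithm of [1].** Fix $\delta\in(0,1]$, and let $P$ be the regret parameter of the primal learner, specified below. Set
$$E=2\sqrt{T\ln(2T/\delta)},\quad D=\frac{\sqrt T}{\rho},\quad \eta_B=\frac1{\rho\sqrt T},\quad \eta=\frac1{6+\sqrt T+D+6E+16P}.$$
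The learner chooses $x_t$ while the remaining budget is at least $1$. Call these rounds $1,\dots,\tau$. Afterwards the void action is played. Starting from $\lambda_1=\mu_1=0$, the multipliers follow
$$\lambda_{t+1}=\operatorname{proj}_{[0,1/\rho]}(\lambda_t+\eta_B\hat g_t),\qquad \mu_{t+1}=\max\{0,\mu_t+\eta\hat h_t\}.$$
The learner receives the loss $\ell_t(x_t)$, where
$$L_t=f_t-\lambda_tg_t-\mu_th_t,\qquad \ell_t=1+\lambda_t+\mu_t-L_t .$$

Let $M_I=\sup_{t\in I,\,x}\ell_t(x)$. Weak adaptivity is the following hypothesis, with exponent $p\in\{1,2\}$.

> **(P$_p$)** With probability at least $1-\delta$, every interval $I\subseteq[\tau]$ and every policy $\pi$ satisfy $\sum_{t\in I}(\ell_t(x_t)-\ell_t(\pi))\le M_I^{\,p}P$.

**Theorem 1.** *Assume* (P$_p$). *Let $v=\mathrm{OPT}$ in the stochastic setting and $v=\alpha$ in the adversarial setting. The budget is never exceeded. With probability at least $1-2\delta$ (at least $1-\delta$ in the adversarial setting),*
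$$\sum_{t=1}^T\hat h_t\le\frac{2}{\eta\alpha},\qquad vT-\sum_{t=1}^T\hat f_t\le\frac1\alpha+C_pP+\Big(1+\frac3\alpha\Big)E+D,$$
*where $C_1=1+3/\alpha$ and $C_2=36/\alpha^2$.*

For fixed $\alpha$ and $P=\tilde O(\sqrt T)$, both bounds are $\tilde O(\sqrt T)$.

**Relation to the original statement.** The two main theorems of [1, §6] assert violation at most $1+2/(\eta\alpha)$ and regret at most
$$1/\alpha+(1+3/\alpha)(P+E)+D+O(\sqrt T).$$
Their probabilities are $1-4\delta$ (stochastic) and $1-2\delta$ (adversarial). Their adversarial target is an $\alpha/(1+\alpha)$ fraction of the reward of the best fixed policy. Our target $\alpha T$ is larger: it is at least an $\alpha$ fraction of the reward of any sequence of actions.

The hypothesis in [1] is stated with $p=2$, but the regret calculation there uses $p=1$. We therefore treat both.

- For $p=1$, Theorem 1 gives the printed bounds, including their constants.
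- For $p=2$, only the coefficient of $P$ is larger, and this is unavoidable. Section 4.1 shows that the printed coefficient is false in this case. It also shows that rescaling the feedback restores that coefficient for every such learner.

## 2. Earlier proofs and what is new

The proof in [1] uses three auxiliary definitions and eleven intermediate results. It constructs "safe" and "optimal" policies separately in each setting. It bounds $\mu_t$ by a case distinction on $\alpha$, followed by a contradiction argument between two thresholds.

Bernasconi, Castiglioni and Celli [2] generalize this technique to many constraints. Aggarwal, Fikioris and Zhao [4] use the framework and design range-adaptive learners for it. Chiefari et al. [3] treat inputs revealed before the decision, and again bound the multipliers by contradiction.

Bernasconi et al. [5] give a cleaner analysis of a different algorithm. It needs finitely many actions and, in the adversarial case, a strictly feasible pure action. Its constraints are soft, so it does not give Theorem 1.

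Our proof makes three simplifications.

1. **The strictly feasible policy is itself the adversarial comparator.** Since $f_t\ge-h_t$, it earns at least $\alpha$ per round. The hindsight optimum and its mixture with a safe policy disappear from the argument.
2. **One inequality gives both guarantees.** On the whole run, inequality (5) below bounds the regret. On the final climb of $\mu_t$ to its maximum, it bounds the violation.
3. **The largest multiplier is found by solving an inequality.** We express every error in terms of the actual maximum. This removes the guessed upper threshold, the contradiction and the case distinction on $\alpha$. A one-line lemma justifies concentration at this random scale.

The idea of examining an interval on which $\mu_t$ stays large comes from [1]. The gradient inequality is Zinkevich's [6], used here in the drift-plus-penalty style of [7]. The treatment of budget exhaustion is standard [8]. The special form of the ROI constraint was previously exploited for truthful auctions in [9].

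## 3. Proof of Theorem 1

The budget holds by construction. We may assume that the suprema defining $\alpha$ and $\mathrm{OPT}$ are attained. Otherwise, run the proof with smaller values and pass to the limit: the algorithm does not depend on these values, and the resulting events are nested.

Define
$$m=\max_{t\le T+1}\mu_t,\qquad U=\frac1\rho+m,\qquad U_t=\frac1\rho+\max_{s\le t}\mu_s .$$
Then $0\le\ell_t\le1+(2-\rho)\lambda_t+2\mu_t\le2U_t\le2U$. All our errors will add up to
$$\Delta:=(2U)^pP+UE+D+\tfrac12\sqrt T\ \le\ U^p\big(4P+E+\tfrac32\sqrt T\big)\ \le\ \frac{U^p}{4\eta}. \tag{1}$$
The first inequality uses $U\ge1/\rho\ge1$. The second uses $E\ge2\sqrt T$ and $D\ge\sqrt T$. Note also that $\eta\le\min\{1/6,1/\sqrt T\}$.

**Lemma 2.** *Let $0<w_1\le\dots\le w_n$ and $A\ge0$. If $\sum_{t\in I}y_t/w_t\le A$ for all intervals $I\subseteq[n]$, then $\sum_{t\in I}y_t\le A\,w_{\max I}$ for all such intervals.*

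*Proof.* Write $\sum_{t\in I}y_t=\int_0^{w_{\max I}}\sum_{t\in I:\,w_t>u}(y_t/w_t)\,du$. Each inner sum is over an interval. ∎

### Step 1. Comparators

We claim that there are policies $\pi^\circ,\pi^*$ such that, for all intervals $I$,
$$\sum_{t\in I}L_t(\pi^\circ)\ge\alpha\sum_{t\in I}(1+\mu_t)-UE,\qquad \sum_{t\in I}L_t(\pi^*)\ge v|I|-UE. \tag{2}$$
This holds surely in the adversarial setting, and with probability at least $1-\delta$ in the stochastic setting.

Let $\pi^\circ$ attain $\alpha$. Since costs are nonnegative, $f_t\ge-h_t$, and so
$$L_t\ge-\lambda_tg_t-(1+\mu_t)h_t. \tag{3}$$
In the adversarial setting this gives $L_t(\pi^\circ)\ge\alpha(1+\mu_t)\ge v$. Thus (2) holds with $\pi^*=\pi^\circ$.

In the stochastic setting let $\pi^*$ attain $\mathrm{OPT}$, and let $\mathbb E_t$ denote expectation given the rounds before $t$. Those rounds determine $\lambda_t,\mu_t,U_t$. Hence $\mathbb E_tL_t(\pi^\circ)\ge\alpha(1+\mu_t)$ and $\mathbb E_tL_t(\pi^*)\ge v$.

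For either policy put $y_t=\mathbb E_tL_t(\pi)-L_t(\pi)$. Given the past, $y_t/U_t$ has mean zero and lies in an interval of length $2$. The Azuma–Hoeffding inequality gives
$$\Pr\Big(\sum_{t\in I}y_t/U_t>E\Big)\le e^{-E^2/(2T)}=\Big(\frac{\delta}{2T}\Big)^2 .$$
Take a union bound over the at most $2T^2$ pairs $(\pi,I)$, and apply Lemma 2 with $w_t=U_t$. This proves (2).

From now on assume (2) and the event in (P$_p$). Together they have the probability stated in the theorem. The rest of the proof is deterministic.

### Step 2. The basic inequality

Let $\nu_{t+1}$ be the projection of $\nu_t+\gamma d_t$ onto a closed interval $K$, where $|d_t|\le1$. For $q\in K$,
$$(\nu_{t+1}-q)^2\le(\nu_t-q)^2+2\gamma(\nu_t-q)d_t+\gamma^2 .$$
Summing over $I=\{s,\dots,r-1\}$ gives
$$\sum_{t\in I}(\nu_t-q)d_t\ge\frac{(\nu_r-q)^2-(\nu_s-q)^2}{2\gamma}-\frac{\gamma T}2. \tag{4}$$
If the projection is inactive throughout $I$, this holds for every real $q$.

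Applied to $\lambda$, (4) gives $\sum_{t\in I}(\lambda_t-z)\hat g_t\ge-D$ for all $z\in[0,1/\rho]$. Combine this with (P$_p$) and $M_I\le2U$. For every interval $I\subseteq[\tau]$, policy $\pi$ and $z\in[0,1/\rho]$, we obtain
$$\boxed{\ \sum_{t\in I}L_t(\pi)\le\sum_{t\in I}\big(\hat f_t-z\hat g_t-\mu_t\hat h_t\big)+(2U)^pP+D.\ } \tag{5}$$

### Step 3. The whole run

Take $I=[\tau]$ and $\pi=\pi^*$. If $\tau=T$, choose $z=0$. Otherwise more than $\rho T-1$ has been spent, and we choose $z=1/\rho$. In both cases
$$z\sum_{t\le\tau}\hat g_t\ge T-\tau-1/\rho .$$
Also, (4) with $q=0$ gives $\sum_{t\le\tau}\mu_t\hat h_t\ge-\sqrt T/2$. By (2), (5) and $v\le1$,
$$\sum_{t=1}^T\hat f_t\ \ge\ v\tau+(T-\tau)-\frac1\rho-\Delta\ \ge\ vT-\frac1\rho-\Delta. \tag{6}$$

### Step 4. The climb to the maximum

Fix $z\in[1,1/\rho]$ and put $\theta=z\rho/\alpha-1+\eta>0$. We claim that
$$(m+z)^2\le(\theta+z)^2+U^p/2. \tag{7}$$
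This is clear if $m\le\theta$, so let $m>\theta$.

The multiplier $\mu_t$ is constant from time $\tau+1$ on, so $\mu_r=m$ for some $r\le\tau+1$. Let $s<r$ be the last earlier time with $\mu_s\le\theta$, and let $I=\{s,\dots,r-1\}$. For $t\in I$ we have $\mu_{t+1}>\theta$. Hence the projection is inactive, and $\alpha(1+\mu_t)\ge z\rho$. Moreover, since $z\ge1$,
$$\hat f_t-z\hat g_t=z\rho+\hat f_t-z\hat c_t\le z\rho-z\hat h_t .$$

Apply (5) to $\pi^\circ$ and use (2). The terms $z\rho|I|$ cancel, leaving
$$\sum_{t\in I}(\mu_t+z)\hat h_t\le(2U)^pP+UE+D .$$
By (4) with $q=-z$, the left side is at least
$$\frac{(m+z)^2-(\theta+z)^2}{2\eta}-\frac{\sqrt T}2 .$$
Thus $(m+z)^2-(\theta+z)^2\le2\eta\Delta$, and (1) gives (7).

### Step 5. Solving for the maximum

For $p=2$, take $z=1/\rho$. Then (7) gives $U^2\le(1/\alpha+1/\rho)^2+U^2/2$, so $U\le\frac32(1/\alpha+1/\rho)$. Since $\alpha\le\rho$, we get $m\le2/\alpha$ and $2U\le6/\alpha$.

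For $p=1$, take $z=1$. Since $\rho/\alpha\ge1$, (7) gives $m+1\le\rho/\alpha+\eta+U/4$. Using $(\rho/\alpha-1)(1/\rho-1)\ge0$, we obtain
$$\tfrac34U\le\rho/\alpha+1/\rho-1+\eta\le1/\alpha+\eta .$$
Hence $2U\le1+3/\alpha$ and $m\le U-1\le2/\alpha$.

In both cases $(2U)^p\le C_p$ and $U\le3/\alpha$. Substituting in (6), with $\sqrt T/2\le E$, proves the reward bound. Finally, $\mu_{t+1}\ge\mu_t+\eta\hat h_t$ gives
$$\sum_{t=1}^T\hat h_t\le\frac{\mu_{T+1}}\eta\le\frac2{\eta\alpha}.\qquad∎$$

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 The exponent

**Rescaling gives the printed bound.** Suppose a learner satisfies (P$_2$) on adaptively generated losses. Feed it $\ell_t/(2U_t)\in[0,1]$ instead of $\ell_t$. Its regret for these losses is at most $P$ on every interval. By Lemma 2, its regret for $\ell_t$ is at most $2UP$. This is all that our proof uses of (P$_1$), so Theorem 1 holds with $C_1=1+3/\alpha$.

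**Without rescaling, order $P/\alpha^2$ is necessary.** Let $\rho\le1/2$. Take constant inputs with the void action, an action $a$ with $(f,c)=(1,\rho)$, and an action $b$ with $(f,c)=(0,1)$. Then $\mathrm{OPT}=1$. Mixing $a$ and the void action equally shows that $\alpha\ge\rho/2$.

Take $P=\tilde O(\sqrt T)$ with $P\ge2E\ge4\sqrt T$. Consider the learner that plays $b$ up to and including the first round with $t>\ell_t(b)P/4$. It then hands over to any learner satisfying (P$_2$) with parameter $P/2$.

An interval $I$ contains at most $M_IP/4+1\le M_IP/2$ rounds of the first phase, each with regret at most $M_I$. So the combined learner satisfies (P$_2$) with parameter $P$.

During the first phase,
$$\ell_t(b)\ge1+\lambda_t\ge1+\min\{1/\rho,(t-1)/\sqrt T\}.$$
For large $T$, the phase therefore lasts at least $P/(4\rho)$ rounds. Each such round wastes one unit of budget, and each unit of reward costs $\rho$. The total reward is thus at most $T-P/(4\rho^2)$, and the regret is at least $P/(16\alpha^2)$. For small fixed $\rho$, this exceeds the printed stochastic bound, which is $O(P/\alpha)$ here.

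### 4.2 Strict feasibility only on windows

Section 7 of [1] weakens the adversarial assumption. It requires only that, on every window $J$ of $k\le T$ consecutive rounds,
$$\sum_{t\in J}g_t(\pi^\circ)\le-\alpha k,\qquad \sum_{t\in J}h_t(\pi^\circ)\le-\alpha k,$$
where $2Tk\eta_B\le E$. Theorem 1 holds unchanged under this assumption. We still have $\alpha\le\rho$, so it suffices to check (2) with $\pi^*=\pi^\circ$.

By (3),
$$\alpha(1+\mu_t)-L_t(\pi^\circ)\le\lambda_tg_t(\pi^\circ)+(1+\mu_t)\big(h_t(\pi^\circ)+\alpha\big).$$
Split $I$ into full windows and fewer than $k$ remaining rounds. On a full window, the right side has nonpositive sum if the multipliers are frozen at a middle round. Each multiplier moves by at most $\eta_B$ per round, so unfreezing adds at most $3\eta_Bk^2/4$. The full windows therefore contribute at most $3E/8$ in total.

Each remaining round contributes at most $2U$, and $2Uk\le UE/\sqrt T\le5UE/8$. The total is at most $UE$, which proves (2).

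The proof also works with any larger value of $E$, so longer windows are handled by taking $E=2Tk\eta_B$. For $k=T^{1/4}$ this gives the $\tilde O(T^{3/4})$ rate stated in [1].
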